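# The exact detection boundary for sparse Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test one Gaussian in $\mathbb R^p$ against a mixture of two Gaussians whose means differ in at most $s=o(p)$ coordinates. When the common covariance is unknown, we prove that the minimax risk drops from 1 to 0 at $(n-s-1)J=s\log(p/s)$, where $J$ is the negentropy of a one-dimensional mixture. This gives the exact constants in the rates of Verzelen and Arias-Castro. It also settles the regime $s\log(p/s)\gtrsim n$, where they had no upper bound, and shows that no separation suffices once $s\ge n-1$. For known diagonal covariance we find the exact boundary for all $s=o(p\wedge\sqrt{np})$, which closes their logarithmic gap.

## 1. Results

We observe
$$X_i=\mu+\eta_i\Delta+\Sigma^{1/2}Z_i\in\mathbb R^p,\qquad i=1,\dots,n,$$
where $\eta_i\sim\mathrm{Bern}(\nu)$ and $Z_i\sim N(0,I)$ are all independent and $\mu$ is unknown. We test $\Delta=0$ against $s$-sparse $\Delta\neq0$. The minimax risk is the infimum over tests of the largest type I error plus the largest type II error. As in [VA], there are two problems.

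- **Unknown covariance.** The matrix $\Sigma\succeq0$ is arbitrary under both hypotheses, and the alternative satisfies $R_1:=\|\Delta\|^4/\Delta^\top\Sigma\Delta\ge r$. The minimax risk is $\mathcal R_{\rm unk}$.
- **Known covariance.** The matrix $\Sigma\succ0$ is given, and the alternative satisfies $R_0:=\Delta^\top\Sigma^{-1}\Delta\ge r$. The minimax risk is $\mathcal R_\Sigma$.

Limits are taken as $n\to\infty$. All parameters may depend on $n$, with $\nu\in[\nu_0,1-\nu_0]$ for a fixed $\nu_0>0$. Put
$$v=\nu(1-\nu)r,\qquad H=s\log(p/s),\qquad \zeta=H/n .$$

### Previous results

For unknown covariance and $\zeta\to0$, Verzelen and Arias-Castro [VA] showed that the critical $r$ has order $\zeta^{1/4}$ if $\nu=1/2$, and order $\zeta^{1/3}$ for fixed $\nu\ne1/2$. For large $\zeta$ and $\nu=1/2$ they proved a lower bound $e^{c\zeta}$. They give no upper bound unless $\zeta\to0$.

For known covariance they obtained the rate $(\sqrt\zeta\vee\zeta)\wedge\sqrt{p/n}$, except for a logarithmic gap near $s=\sqrt{np}$. The gap is present even for $\Sigma=I$.

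Later, Jin, Ke and Wang [JKW] found the polynomial exponents of the boundary for identity covariance. Fan et al. [FLWY] proved computational lower bounds, using [VA] for the statistical rates. Sharp thresholds are known in other models, including spiked matrices [BMVVX, PWBM], sparse regression [RXZ], sparse tensor PCA [NZ] and submatrix detection [BI]. See [KC] for submatrix rates in all regimes. The recent mixture papers [Bu, PRH] concern estimation rates. We know of no earlier sharp constant for the two problems above, and of no unknown-covariance upper bound for $\zeta\not\to0$.

### New results

Let $\xi=(\eta_1-\nu)/\sqrt{\nu(1-\nu)}$ and $\kappa=\mathbb E\xi^3=(1-2\nu)/\sqrt{\nu(1-\nu)}$. Let $Z\sim\gamma:=N(0,1)$ be independent of $\xi$. Define
$$A_v=\mathrm{Law}\Big(\frac{\sqrt v\,\xi+Z}{\sqrt{1+v}}\Big),\qquad B_v=\mathrm{Law}(\sqrt v\,\xi+Z),$$
$$J(v)=\mathrm{KL}(A_v\|\gamma),\qquad K(v)=\mathrm{KL}(B_v\|\gamma).$$

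**Theorem 1 (unknown covariance).** Fix $\varepsilon\in(0,1)$ and put $d=(n-s-1)_+$.

(a) If $p/s\to\infty$ and $dJ(v)\le(1-\varepsilon)H$, then $\mathcal R_{\rm unk}\to1$.

(b) If $p/s\to\infty$ and $dJ(v)\ge(1+\varepsilon)H$, then $\mathcal R_{\rm unk}\to0$. This is achieved by a test that uses neither $\nu$ nor $r$.

(c) If $s\ge n-1$ and $p/n\to\infty$, then $\mathcal R_{\rm unk}\to1$ for every sequence $r<\infty$.

Equations (2) and (6) below make the critical value $r_*=v_*/(\nu(1-\nu))$ explicit when $p/s\to\infty$.

| Regime | [VA] | Theorem 1 |
|---|---|---|
| $\zeta\to0$, $\nu=1/2$ | order $\zeta^{1/4}$ | $r_*\sim4(12\zeta)^{1/4}$ |
| $\zeta\to0$, fixed $\nu\ne1/2$ | order $\zeta^{1/3}$ | $v_*\sim(12\zeta/\kappa^2)^{1/3}$ |
| $\zeta\to0$, $\nu\to1/2$ | no matching bounds | $\kappa^2v_*^3+v_*^4\sim12\zeta$ |
| $\zeta\asymp1$ | no upper bound | $J(v_*)\sim\zeta$ |
| $\zeta\to\infty$, $s\le n-2$ | $r_*\ge e^{c\zeta}$ for $\nu=1/2$ | $\log r_*\sim 2H/(n-s-1)$ |
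| $s\ge n-1$ | $r_*\ge e^{c\zeta}$ for $\nu=1/2$ | $r_*=\infty$ |

For known covariance, define
$$\Lambda=\begin{cases}\log(p/s),& s\le n,\\ \big(\sqrt{\log(p/n)}-\sqrt{\log(s/n)}\big)^2,& n<s\le n^{3/4}p^{1/4},\\ \log(\sqrt{np}/s),& s>n^{3/4}p^{1/4}.\end{cases}$$

**Theorem 2 (known covariance).** Fix $\varepsilon\in(0,1)$. Assume that $s=o(p\wedge\sqrt{np})$ and that $\Sigma$ is diagonal.

(a) If $nK(v)\le(1-\varepsilon)s\Lambda$, then $\mathcal R_\Sigma\to1$.

(b) If $nK(v)\ge(1+\varepsilon)s\Lambda$, then $\mathcal R_\Sigma\to0$.

If $\log_+(s/n)=o(\log(p/s))$, in particular if $s=O(n)$, then (b) holds uniformly over all $\Sigma\succ0$.

Thus $v_*\sim2\sqrt\zeta$ when $\zeta\to0$, and $v_*\sim2s\Lambda/n$ when $\zeta\to\infty$. In the gap left by [VA], $v_*\sim(s/n)\log(np/s^2)$. For $s>n$, $\Lambda$ is the Ingster–Donoho–Jin boundary [I, DJ] with $(p,s)$ replaced by $(p/n,s/n)$.

Under the assumption of Theorem 2, elementary calculus gives
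$$\Lambda=\sup_{0<q\le1}\phi(q),\qquad \phi(q)=\frac{q\log(p/s)-\log_+(s/n)}{q(1+q)}.\tag{1}$$
In particular $\Lambda\ge\phi(1)\to\infty$ and $\Lambda\le\log(p/s)-\log_+(s/n)$.

**Method.** The lower bounds start from the covariance-matched alternatives of [VA]. We truncate the likelihood ratio on subsets of the support, an idea used in [BI]. Gaussian hypercontractivity shows that a fraction of the support carries at most that fraction of the information, and this gives the exact constant. A continuous prior produces the factor $n-s-1$. The main test averages a one-dimensional test over directions, so no chaining is needed.

**Notation.** $X$ is the $n\times p$ data matrix, $X^j$ its $j$th column, and $X_S$ its columns in $S$. The matrix $\Pi$ is the orthogonal projection of $\mathbb R^n$ onto $\mathbf 1^\perp$. The $\xi_i$ are the standardized $\eta_i$, and $\boldsymbol\xi=(\xi_i)_{i\le n}$. Constants $c,C>0$ depend only on fixed quantities such as $\nu_0,\varepsilon,v_0$.

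## 2. One-dimensional facts

Write $(Q_v,D)=(A_v,J)$ for unknown covariance and $(Q_v,D)=(B_v,K)$ for known covariance. Let $f=dQ_v/d\gamma$, $\sigma^2=1/(1+v)$ and $a=\sqrt{1-\sigma^2}$.

The mutual information $\mathcal I$ between $\xi$ and $\sqrt v\xi+Z$ lies in $[0,\log2]$. Computing differential entropies gives
$$J(v)=\tfrac12\log(1+v)-\mathcal I,\qquad K(v)=\tfrac12v-\mathcal I.\tag{2}$$

For $\alpha\in(0,1]$ let $U_\alpha f(x)=\mathbb Ef(\alpha x+\sqrt{1-\alpha^2}Z)$. If $Y\sim Q_v$ is independent of $Z$, then $\alpha Y+\sqrt{1-\alpha^2}Z$ has $\gamma$-density $U_\alpha f$. Its law is $Q_{v'}$, where
$$v'=\frac{\alpha^2v}{1+(1-\alpha^2)v}\ \text{ for }A,\qquad v'=\alpha^2v\ \text{ for }B.\tag{3}$$

The Rényi divergence $D_{1+q}(f)=q^{-1}\log\int f^{1+q}d\gamma$ decreases to $D(v)$ as $q\downarrow0$. Nelson's inequality [N] states that $\|U_\alpha f\|_{1+q}\le\|f\|_{1+\alpha^2q}$, with norms taken under $\gamma$. Since $\log\|f\|_{1+\alpha^2q}\le\alpha^2qD_{1+q}(f)$, it follows that
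$$D_{1+q}(U_\alpha f)\le\alpha^2(1+q)D_{1+q}(f).\tag{4}$$
Letting $q\downarrow0$ gives $D(v')\le\alpha^2D(v)$, so $D$ is increasing.

Let $h_l$ be the orthonormal Hermite polynomials. Cramér's inequality gives $|h_l(x)|\le Ce^{x^2/4}$ for all $l$. The Hermite coefficients of $f$ are $c_l=a^l\,\mathbb Eh_l(\xi)$ for $A_v$, and $c_l=v^{l/2}\mathbb E\xi^l/\sqrt{l!}$ for $B_v$. For $f,f'\in L^2(\gamma)$, unit vectors $u,u'$ and $G\sim N(0,I_p)$, Mehler's formula reads
$$\mathbb E f(u^\top G)f'(u'^\top G)=\sum_{l\ge0}c_lc_l'\langle u,u'\rangle^l.\tag{5}$$

**Lemma 3.** As $v\to0$, uniformly in $\nu$,
$$J(v)\sim(\kappa^2v^3+v^4)/12,\qquad K(v)\sim v^2/4.\tag{6}$$
Moreover, fix $v_0<\infty$ and $\varepsilon\in(0,1)$. There are $C,q,\delta>0$ and a finite set $\mathcal G$ of bounded Lipschitz functions of $\gamma$-mean zero such that, for all $\nu$ and $0<v\le v_0$:

(i) $\|f-1\|_2^2\le CD(v)$;

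(ii) $(1+q)D_{1+q}(f)\le(1+\varepsilon)D(v)$;

(iii) $D((1-\delta)v)\ge(1-\varepsilon)D(v)$;

(iv) some $g\in\mathcal G$ and $0<\lambda\le C\sqrt{D(v)}$ satisfy $\lambda\int g\,dQ_v-\log\int e^{\lambda g}d\gamma\ge(1-\varepsilon)D(v)$.

*Proof.* The Hermite series shows that $(\nu,v)\mapsto f$ is continuous into $L^2(\gamma)$. For $A_v$,
$$c_1=c_2=0,\qquad c_3=a^3\kappa/\sqrt6,\qquad c_4=a^4(\kappa^2-2)/\sqrt{24}.$$
Hence $c_3^2+c_4^2\ge cv^4$, while $\sum_{l\ge5}c_l^2\le Cv^5$. For $B_v$ we have $c_1=0$, $c_2=v/\sqrt2$ and $\sum_{l\ge3}c_l^2\le Cv^3$.

Put $\tau=\|f-1\|_2>0$ and $\psi=(f-1)/\tau$. As $v\to0$, the distance from $\psi$ to $\mathrm{span}(h_2,h_3,h_4)$ tends to zero uniformly in $\nu$. So the family of all $\psi$ is relatively compact in $L^2(\gamma)$, and the functions $\psi^2$ are uniformly integrable.

*Small $v$.* Suppose that $|\Phi(1+x)|\le Cx^2$ for $x\ge-1$, and that $\Phi(1+x)\sim bx^2$ at $0$. Uniform integrability gives $\int\Phi(f)d\gamma\sim b\tau^2$ as $v\to0$. Apply this to $t\log t-t+1$ and to $t^{1+q}-1-(1+q)(t-1)$, for fixed $q\le1$. We obtain
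$$D(v)\sim\tau^2/2,\qquad D_{1+q}(f)\sim(1+q)\tau^2/2.$$
This proves (6). It also proves (i)–(iii) for small $v$, with $q=\varepsilon/4$ and $\delta=\varepsilon/8$.

Choose $\mathcal G$ so that every $\psi$ is within $L^2$-distance $\sqrt\varepsilon/2$ of some $g\in\mathcal G$. With $\lambda=\tau$, the left side of (iv) is $\frac12\tau^2(1-\|g-\psi\|_2^2)+O(\tau^3)$. So (iv) also holds for all $v$ below some $v_1>0$.

*The range $v_1\le v\le v_0$.* On this compact parameter set, $D$ and $D_{1+q}$ are continuous and positive. This gives (i). After decreasing $q$ and $\delta$, Dini's theorem gives (ii) and uniform continuity gives (iii).

By the Donsker–Varadhan formula, $D(v)$ is the supremum of $\int g\,dQ_v-\log\int e^gd\gamma$ over bounded Lipschitz $g$, which we may centre. By compactness, finitely many such $g$ give (iv) with $\lambda=1$. Add them to $\mathcal G$. ∎

## 3. Lower bounds

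Let $\mathbb P_0$ be the law of $n$ independent $N(0,I_p)$ vectors. Let $L$ be the likelihood ratio of a mixture of alternatives with respect to $\mathbb P_0$. Suppose that
$$0\le\tilde L\le L,\qquad\mathbb E_0\tilde L\to1,\qquad\mathbb E_0\tilde L^2\le1+o(1).\tag{7}$$
Then $\mathbb E_0|L-1|\to0$, so the minimax risk tends to 1.

We also use a standard consequence of Hoeffding's lemma. If $\rho$ is a sum of independent centred variables bounded in absolute value by $b_j$, and $\sum b_j^2\le V$, then
$$\mathbb Ee^{t\rho^2}\le(1-2tV)^{-1/2}\qquad(0\le 2tV<1).\tag{8}$$

Let $m=\lfloor p/s\rfloor\to\infty$, and fix $s$ disjoint blocks of $m$ coordinates. Draw the support $S$ by choosing one coordinate from each block, uniformly and independently. Put $\delta_m=(\log m)^{-2}$. For every fixed $c>0$,
$$\sum_{k>\delta_ms}\binom sk m^{-ck}\le\sum_{k\ge1}(em^{-c}/\delta_m)^k\to0.\tag{9}$$

**Lemma 4.** For each $S$, let $L_S$ be the likelihood ratio of a mixture of alternatives. Suppose that $0\le\tilde L_S\le L_S$ and $\mathbb E_0\tilde L_S\to1$. With $k=|S\cap S'|$, suppose also that
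$$\mathbb E_0\tilde L_S\tilde L_{S'}\le\begin{cases}1+o(1),&k\le\delta_ms,\\ m^{(1-\varepsilon)k},&k>\delta_ms,\end{cases}$$
all uniformly in $S,S'$. Then the minimax risk tends to 1.

*Proof.* For independent $S,S'$, we have $\mathbb P(|S\cap S'|=k)\le\binom skm^{-k}$. By (9), the average of $\tilde L_S$ over $S$ satisfies (7). ∎

### 3.1 Bounded separation

**Proposition 5.** Suppose that $v\le v_0$ and $nD(v)\le(1-3\varepsilon)s\log m$. Then $\mathcal R_{\rm unk}\to1$ if $D=J$, and $\mathcal R_I\to1$ if $D=K$.

*Proof.* Let $u$ have independent uniform entries $\pm s^{-1/2}$ on $S$, and zeros elsewhere. In the two problems use, respectively,
$$X_i=a\xi_iu+(I-a^2uu^\top)^{1/2}Z_i,\qquad X_i=\sqrt v\,\xi_iu+Z_i .$$
Both have separation exactly $r$ and likelihood ratio $L_u=\prod_if(u^\top X_i)$. Write $\mathbb P_u$ for the law.

For $T\subset S$ with $|T|=k\ge1$, put $\alpha^2=k/s$ and
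$$L_{u,T}=\mathbb E_0[L_u\mid X_T]=\prod_i(U_\alpha f)(u_T^\top X_i/\alpha),$$
where $u_T$ is $u$ with the entries outside $T$ set to zero. By (4) and Lemma 3(ii),
$$\mathbb E_uL_{u,T}^q=\exp\{nqD_{1+q}(U_\alpha f)\}\le\exp\{q(k/s)(1+\varepsilon)nD(v)\}\le m^{q(1-2\varepsilon)k}.$$
Let $\mathcal E_u$ be the event that $L_{u,T}\le m^{(1-\varepsilon)|T|}$ for all $T\subset S$ with $|T|>\delta_ms$. Markov's inequality and (9) with $c=q\varepsilon$ give $\mathbb P_u(\mathcal E_u)\to1$. Let $\tilde L_S$ be the average of $L_u1_{\mathcal E_u}$ over the signs.

Now take $T=S\cap S'$. Under $\mathbb P_0$, the ratios $L_u$ and $L_{u'}$ are independent given $X_T$. So for $k>\delta_ms$,
$$\mathbb E_0[L_u1_{\mathcal E_u}L_{u'}]\le\mathbb E_0\big[L_{u,T}L_{u',T}1\{L_{u,T}\le m^{(1-\varepsilon)k}\}\big]\le m^{(1-\varepsilon)k}.$$

For $k\le\delta_ms$, put $\rho=\langle u,u'\rangle$. Since $c_1=0$, formula (5) and Lemma 3(i) give
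$$\mathbb E_0L_uL_{u'}\le\exp(n\|f-1\|_2^2\rho^2)\le\exp(Cs\rho^2\log m).$$
By (8) with $V=k/s^2$, the average over signs is at most $(1-2C\delta_m\log m)^{-1/2}\to1$. Lemma 4 applies. ∎

### 3.2 Large separation, unknown covariance

**Proposition 6.** Suppose that $s\le n-1$, $n=o(s\log m)$, $v\ge1$, and $d\log(1/\sigma)\le(1-3\varepsilon)s\log m$. Then $\mathcal R_{\rm unk}\to1$.

*Proof.* Let $w$ be supported on $S$, with independent entries uniform on $\{t:1/2\le\sqrt s|t|\le1\}$. Let $b$ be independent and uniform on $[0,1/n]$. Then $1/2\le\|w\|\le1$, and $(w,b)$ has density at most $ns^{s/2}$ on $\mathbb R^{s+1}$. Put
$$u=\frac w{\|w\|},\qquad y_i=\frac{\xi_i+b}{\|w\|},\qquad X_i=ay_iu+(I-a^2uu^\top)^{1/2}Z_i.$$
This is an admissible alternative, since $\nu(1-\nu)R_1=v/\|w\|^2\ge v$. Let $L_{w,b}$ be its likelihood ratio, and let $L_S$ be the average over $(w,b)$. Set $\tilde L_S=L_S1\{L_S\le m^{(1-2\varepsilon)s}\}$.

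*First moment.* The $y_i$ are bounded by a constant. Given $\xi_i$, the likelihood ratio of $X_i$ is
$$\frac1\sigma\exp\Big(\frac{y_i^2}2-\frac{(au^\top X_i-y_i)^2}{2\sigma^2}\Big)\le\frac C\sigma\exp\Big(-\frac{(aw^\top X_i-b-\xi_i)^2}{2\sigma^2}\Big).$$
Multiply over $i$, bound the prior density, and evaluate the Gaussian integral over $(w,b)\in\mathbb R^{s+1}$. The resulting bound does not depend on $\boldsymbol\xi$. As $a^2\ge1/2$ and $s<n$, it gives
$$L_S\le C^n\sigma^{-(n-s-1)}s^{s/2}/\mathcal V,\qquad \mathcal V=\det(M^\top M)^{1/2},\quad M=[\mathbf 1,X_S].$$

Under the alternative $(w,b)$, an orthogonal change of coordinates turns the columns of $X_S$ into $Xu$ and $s-1$ independent standard Gaussian vectors. By Gram–Schmidt,
$$\mathcal V\overset{\rm law}=\sqrt n\,\|\Pi Xu\|\prod_{j=1}^{s-1}\chi_{n-1-j},$$
with independent chi variables. Here $\|\Pi Xu\|\ge1$ with probability tending to 1, because the entries of $Xu$ are i.i.d. with variance at least 1 and bounded fourth moment.

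We have $\mathbb E\chi_k^{-1/2}\le Ck^{-1/4}$ for $k\ge1$, and $n-1-j\ge s-j$. So the product of chi variables, raised to the power $-1/2$, has mean at most $C^ss^{-s/4}$. By Markov's inequality, $\mathcal V\ge C^{-n}s^{s/2}$ with probability tending to 1, uniformly in $(w,b)$. On that event, for large $n$,
$$L_S\le C^n\sigma^{-d}\le m^{(1-2\varepsilon)s}.$$
Hence $\mathbb E_0\tilde L_S\to1$.

*Second moment.* If $k\ge(1-\varepsilon)s$, then $\mathbb E_0\tilde L_S\tilde L_{S'}\le m^{(1-2\varepsilon)s}\le m^{(1-\varepsilon)k}$.

Let $k<(1-\varepsilon)s$ and $\rho=\langle u,u'\rangle$. The nonzero $|u_j|$ lie in $[1/(2\sqrt s),2/\sqrt s]$. Thus $|\rho|\le4k/s$, and $|\rho|\le1-\varepsilon/4$ by Cauchy–Schwarz on $S\cap S'$.

The $\gamma$-density of $u^\top X_i$ has Hermite coefficients $a^l\mathbb Eh_l(y_i)$. They are bounded by $C$, and the one with $l=1$ is at most $2/n$ in absolute value. By (5),
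$$\mathbb E_0L_{w,b}L_{w',b'}\le\exp(4/n+Cn\rho^2).$$
For $k>\delta_ms$, this is at most $\exp(4/n+4Cnk/s)=m^{o(k)}$. For $k\le\delta_ms$, average over the signs of $w$ using (8) with $V=16k/s^2$. The result is $1+o(1)$, because $nk/s^2\le\delta_mn/s\to0$. Lemma 4 applies. ∎

**Proof of Theorem 1(a) and (c).** For (c), restrict the alternative to sparsity $n-1$ and replace $v$ by $v\vee1$. Then $d=0$, and Proposition 6 applies.

For (a), pass to subsequences. By (c), we may assume that $s\le n-1$ and that one of two cases holds.

- If $n\ge cs\log m$, then $d\sim n$, so $J(v)$ is bounded. By (2), $v$ is bounded, and Proposition 5 applies.
- If $n=o(s\log m)$, then (2) gives $\frac d2\log(1+v\vee1)\le dJ(v)+n\log2$. Proposition 6 applies to $v\vee1$.

In both cases the proposition is used with $\varepsilon/4$ in place of $\varepsilon$. ∎

### 3.3 Large separation, known covariance

**Proposition 7.** If $s=o(p\wedge\sqrt{np})$ and $nv/2\le(1-3\varepsilon)s\Lambda$, then $\mathcal R_I\to1$.

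*Proof.* Use the prior of Proposition 5, but condition on the labels rather than on $u$. With $\beta^2=v/s$, the likelihood ratio given $\boldsymbol\xi$ is
$$L_{\boldsymbol\xi}=\prod_{\text{blocks}}\ \frac1m\sum_{j\in\text{block}}\ell_j,\qquad \ell_j=\cosh(\beta\langle\boldsymbol\xi,X^j\rangle)\,e^{-\beta^2\|\boldsymbol\xi\|^2/2}.$$
For an independent copy $\boldsymbol\xi'$, put $\omega=\langle\boldsymbol\xi,\boldsymbol\xi'\rangle/n$. Hoeffding's inequality gives $\mathbb P(|\omega|>1/4)\le2e^{-2c_0n}$ for some $c_0>0$. Let $\tilde L$ be the average over $\boldsymbol\xi$ of $L_{\boldsymbol\xi}1\{L_{\boldsymbol\xi}\le e^{c_0n}\}$.

*Second moment.* Pairs with $|\omega|>1/4$ contribute at most $2e^{-c_0n}$. We have $n\beta^2\le2\Lambda$ and, by (1), $s/m\le2ne^{-\Lambda}$. So for $|\omega|\le1/4$,
$$\mathbb E_0L_{\boldsymbol\xi}L_{\boldsymbol\xi'}=\Big(1+\frac{\cosh(n\beta^2\omega)-1}m\Big)^s\le\exp\big(8\Lambda^2e^{-\Lambda/2}n\omega^2\big).$$
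By (8) with $V=C/n$, the right side has mean $1+o(1)$.

*First moment.* For $q<\varepsilon$ we have $\phi(q)\le(1+\varepsilon)\phi(\varepsilon)_+$. Hence some $q\in[\varepsilon,1]$ satisfies $\phi(q)\ge(1-\varepsilon)\Lambda$.

With probability tending to 1, $\|\boldsymbol\xi\|^2\le(1+\varepsilon)n$. Fix such a $\boldsymbol\xi$, so that $\beta^2\|\boldsymbol\xi\|^2/2\le(1-2\varepsilon)\Lambda$. Under the alternative given $\boldsymbol\xi$, the blocks are independent. By convexity, the planted column $j$ of a block satisfies
$$\mathbb E\ell_j^q=\mathbb E_0\ell_j^{1+q}\le e^{q(1+q)(1-2\varepsilon)\Lambda}.$$
Apply $(x+y)^q\le x^q+y^q$ in each block, and use Jensen's inequality for the other columns. This gives
$$\mathbb E[L_{\boldsymbol\xi}^q\mid\boldsymbol\xi]\le\big(1+m^{-q}e^{q(1+q)(1-2\varepsilon)\Lambda}\big)^s\le\exp\big(2ne^{-\varepsilon^2\Lambda}\big)=e^{o(n)}.$$
By Markov's inequality, $L_{\boldsymbol\xi}>e^{c_0n}$ has conditional probability at most $e^{-\varepsilon c_0n+o(n)}$. This proves (7). ∎

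**Proof of Theorem 2(a).** Rescaling the coordinates reduces to $\Sigma=I$. Pass to a subsequence on which one of two cases holds.

- If $n\ge cs\Lambda$, then $s=o(n)$ and $\Lambda=\log(p/s)$. By (2), $v$ is bounded, and Proposition 5 applies.
- If $n=o(s\Lambda)$, then $nv/2\le nK(v)+n\log2\le(1-\varepsilon+o(1))s\Lambda$, and Proposition 7 applies. ∎

## 4. Upper bounds

### 4.1 A one-dimensional test

**Lemma 8.** Fix $v_0$ and $\varepsilon$, and let $x\to\infty$. There is a set $\mathcal B\subset\mathbb R^n$ with the following properties.

1. It is invariant under $y\mapsto y+c\mathbf 1$. If $Q=A$, it is also invariant under positive scaling.
2. $\gamma^{\otimes n}(\mathcal B)\le Ce^{-x}$.
3. $Q_v^{\otimes n}(\mathcal B)\to1$, uniformly over $\nu$ and $v\le v_0$ with $(1-2\varepsilon)nD(v)\ge x$.

*Proof.* Put $\hat y=\sqrt n\,\Pi y/\|\Pi y\|$ if $Q=A$, and $\hat y=\Pi y$ if $Q=B$. Then $\|\hat y-y\|^2$ equals $n\bar y^2+(\sqrt n-\|\Pi y\|)^2$ or $n\bar y^2$, respectively. By Chebyshev's inequality it is $O_P(1)$, uniformly under $\gamma^{\otimes n}$ and the $Q_v^{\otimes n}$. Under $\gamma^{\otimes n}$ it is independent of $\hat y$.

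Choose a constant $M$ with $\gamma^{\otimes n}(\|\hat y-y\|\le M)\ge1/2$. Let $\ell$ be a common Lipschitz constant for the set $\mathcal G$ of Lemma 3. Define
$$t_g=\inf_{\lambda>0}\frac{x+n\log\int e^{\lambda g}d\gamma}\lambda,\qquad \mathcal B=\bigcup_{g\in\mathcal G}\Big\{\sum_ig(\hat y_i)>t_g+\ell M\sqrt n\Big\}.$$
Independence and Chernoff's bound give
$$\tfrac12\gamma^{\otimes n}(\mathcal B)\le\sum_g\gamma^{\otimes n}\Big(\sum_ig(y_i)>t_g\Big)\le|\mathcal G|e^{-x}.$$
For the power, take $g$ and $\lambda$ from Lemma 3(iv). Then
$$t_g\le n\int g\,dQ_v-\varepsilon nD(v)/\lambda\le n\int g\,dQ_v-c\sqrt{nx}.$$
Under $Q_v^{\otimes n}$ we have $\sum_ig(\hat y_i)=n\int g\,dQ_v+O_P(\sqrt n)$. Since $x\to\infty$, property 3 follows. ∎

### 4.2 Averaging over directions

Given an alternative, fix a set $S_*\supset\mathrm{supp}\,\Delta$ of size $s$. For known covariance, put $\bar v=\nu(1-\nu)R_0$. For unknown covariance, put
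$$\bar v=\nu(1-\nu)\sup_{\mathrm{supp}\,w\subset S_*}\frac{(w^\top\Delta)^2}{w^\top\Sigma w}\in(0,\infty],$$
with $0/0=0$. In both cases $\bar v\ge v$; in the second, take $w=\Delta$.

**Proposition 9.** Let $p/s\to\infty$, and fix $v_0$ and $\varepsilon\in(0,1)$. In either problem there is a test, using neither $\nu$ nor $v$, whose type I error tends to 0 uniformly. Its power tends to 1 uniformly over alternatives with $\bar v\le v_0$ and $nD(\bar v)\ge(1+\varepsilon)H$.

*Proof.* Use Lemmas 3 and 8 with $\varepsilon'=\varepsilon/10$ and $x=(1+\varepsilon')H$. For $|S|=s$, define a matrix $Y_S$ with $n$ rows as follows.

- For unknown covariance, its columns are an orthonormal basis of the column span $V_S$ of $\Pi X_S$.
- For known covariance, $Y_S=X\Sigma^{-1/2}O_S$, where the columns of $O_S$ are an orthonormal basis of $\Sigma^{-1/2}\mathbb R^S$.

Let $T_S$ be the uniform probability measure of the set of unit vectors $u$ with $Y_Su\in\mathcal B$. Put $T_S=0$ if $V_S=\{0\}$. Reject when $\max_ST_S\ge e^{-\varepsilon'H/2}$.

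*Level.* For known covariance, $Y_Su$ is a standard Gaussian vector plus a multiple of $\mathbf 1$. For unknown covariance, the law of $V_S$ is invariant under rotations of $\mathbf 1^\perp$, whatever $\Sigma$ is. So for uniform $u$, the vector $Y_Su$ is uniform on the unit sphere of $\mathbf 1^\perp$. In both cases, the invariance of $\mathcal B$ gives $\mathbb ET_S\le Ce^{-x}$. Since $\binom ps\le e^{s+H}$, the type I error is at most $Ce^{s-\varepsilon'H/2}\to0$.

*Power.* The hypotheses imply $H\le Cn$, so $s=o(n)$. Let $W$ denote an $n\times k$ matrix with independent entries, of law $Q_{\bar v}$ in the first column and $\gamma$ in the others.

For known covariance, $Y_{S_*}$ is such a matrix with $k=s$, up to a rotation and a common translation of its rows.

For unknown covariance, $\bar v<\infty$ forces $\Delta_{S_*}$ into the range of the principal submatrix $\Sigma_{S_*}$. The rows of $X_{S_*}$ are then an injective affine image of the rows of such a $W$, with $k=\operatorname{rank}\Sigma_{S_*}$. So $V_{S_*}$ is the column span of $\Pi W$.

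By (3), there is a constant $\delta'>0$ with the following property. For every unit $u$ with $u_1\ge1-\delta'$, the entries of $Wu$ are i.i.d. $Q_{v'}$ with $(1-\delta)\bar v\le v'\le\bar v$. Lemma 3(iii) gives $(1-2\varepsilon')nD(v')\ge x$. Hence $\mathbb P(Wu\in\mathcal B)\to1$ uniformly on this cap.

The cap has measure at least $c^k$. By Fubini's theorem and Markov's inequality, with probability tending to 1 the set $\{u:Wu\in\mathcal B\}$ has measure at least $c^k/2$. For known covariance, this measure is $T_{S_*}$.

For unknown covariance, one change of measure remains. The rows of $W$ are independent, isotropic and uniformly subgaussian. By [V, Theorem 5.39], its singular values lie within $C\sqrt k+t$ of $\sqrt n$ with probability at least $1-2e^{-ct^2}$. Also $\mathbb E\|W-\Pi W\|_F^2=k=o(n)$. So $\Pi W$ has condition number at most 2 with probability tending to 1.

For an invertible $k\times k$ matrix $M$ and uniform $u$, the direction of $Mu$ has density $|\det M|^{-1}\|M^{-1}y\|^{-k}$ with respect to the uniform law. Thus the direction of $\Pi Wu$ has density at most $2^k$ on the sphere of $V_{S_*}$, and $T_{S_*}\ge2^{-k}c^k/2$.

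In both problems, $T_{S_*}\ge e^{-Cs}\ge e^{-\varepsilon'H/2}$ with probability tending to 1. ∎

For nonconstant $y\in\{0,1\}^n$, write $e_y=\Pi y/\|\Pi y\|$. The label vector $\eta$ is nonconstant with probability tending to 1.

### 4.3 Proof of Theorem 1(b)

The hypothesis forces $d\ge1$. By (2), we can fix $v_0\ge1$ with $J(v_0)\ge30/\varepsilon$ for all $\nu$. Proposition 9 covers the alternatives with $\bar v\le v_0$. In addition, reject when
$$\min_{|S|=s,\ y}\operatorname{dist}(e_y,V_S)\le t,\qquad t=\Big(8^n\binom ps\Big)^{-1/d}\le\frac18.$$

*Level.* Under the null, $V_S$ is a uniformly distributed subspace of $\mathbf 1^\perp$ of dimension at most $s$. So $\operatorname{dist}(e_y,V_S)^2$ stochastically dominates $\chi_d^2/(\chi_d^2+\chi_s^2)$, with independent chi-squared variables. Hence
$$\mathbb P(\operatorname{dist}(e_y,V_S)\le t)\le\mathbb P(\chi_d^2\le2t^2\chi_s^2)\le\mathbb Ee^{\chi_s^2/4-\chi_d^2/(8t^2)}\le2^{s/2}(2t)^d\le2^nt^d.$$
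A union bound over $S$ and $y$ gives type I error at most $2^{-n}$.

*Power.* Let $\bar v>v_0$ and $v_1=v\vee v_0$. Some $w$ supported on $S_*$ satisfies $Xw=c\mathbf 1+\boldsymbol\xi+\sigma'G$, with $G\sim N(0,I_n)$ and $\sigma'\le v_1^{-1/2}$. Therefore, with probability tending to 1,
$$\operatorname{dist}(e_\eta,V_{S_*})\le\sigma'\|G\|/\|\Pi\boldsymbol\xi\|\le2/\sqrt{v_1}.$$
By (2), $\log(\sqrt{v_1}/2)\ge J(v_1)-\frac32\log2$. So $2/\sqrt{v_1}\le t$ as soon as $dJ(v_1)-H\ge5n$. The hypothesis gives
$$dJ(v_1)-H\ge\max\{\varepsilon H,\ \tfrac\varepsilon2dJ(v_1)\}.$$
If $s\ge n/2$, the first term eventually exceeds $5n$. Otherwise $d\ge n/3$, and the second term is at least $5n$ by the choice of $v_0$. ∎

### 4.4 Proof of Theorem 2(b)

Put $\hat\theta_y=\Sigma^{-1/2}X^\top e_y$. Under the null, each $\hat\theta_y$ is $N(0,I_p)$. Under the alternative and given $\eta$,
$$\hat\theta_\eta\sim N(\theta,I_p),\qquad\theta=\|\Pi\eta\|\Sigma^{-1/2}\Delta,\qquad\|\theta\|^2=(1+o_P(1))n\bar v.$$
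By (2), $n\bar v\ge2nK(v)\ge2(1+\varepsilon)s\Lambda$. After passing to subsequences, there are two cases.

**Case 1: $\log_+(s/n)=o(\log(p/s))$, with any $\Sigma\succ0$.** By (1), $s\Lambda\sim H$, so eventually $nK(v)\ge(1+\varepsilon/2)H$. Fix $v_0$ with $2/v_0+2/(2+\varepsilon)<1$. Proposition 9 covers $\bar v\le v_0$. In addition, reject when
$$\max_{S,y}\|O_S^\top\hat\theta_y\|\ge\sqrt s+\sqrt{2(n+s+H)}.$$
Gaussian concentration and a union bound give type I error at most $(2/e)^n$.

If $\bar v>v_0$, then $n\bar v\ge\max\{nv_0,(2+\varepsilon)H\}$. Since $s=o(H)$, the threshold is at most $(1-c)\sqrt{n\bar v}$. On the other hand, $\|O_{S_*}^\top\hat\theta_\eta\|\ge\|\theta\|-O_P(1)$. So the power tends to 1.

**Case 2: $\log(s/n)\ge c\log(p/s)$, with $\Sigma$ diagonal.** Now $\theta$ is $s$-sparse. We use a thresholded chi-squared statistic, in the spirit of [CCT]. Put
$$\vartheta_0=\sqrt{2\Lambda},\qquad t=\min\{2\vartheta_0,\sqrt{2\log(p/n)}\},\qquad F(x)=(x^2-t^2)_+,$$
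and $b=4\sqrt{np\,e^{-t^2/2}}+2n$. Reject when, for some $y$,
$$\sum_{j=1}^p\big(F(\hat\theta_{y,j})-\mathbb EF(Z)\big)\ge b.$$

*Level.* We have $\mathbb P(F(Z)>x)\le e^{-t^2/2-x/2}$, so $\mathbb EF(Z)^k\le e^{-t^2/2}2^kk!$.

Bernstein's inequality [BLM, Theorem 2.10] applies to independent nonnegative variables whose $k$th moments sum to at most $\frac12k!VM^{k-2}$ for all $k\ge2$. It says that their centred sum is at least $\sqrt{2Vx}+Mx$ with probability at most $e^{-x}$. Take $V=8pe^{-t^2/2}$, $M=2$ and $x=n$. A union bound over $y$ gives type I error at most $(2/e)^n$.

*Size of the threshold.* Put $z=t-\vartheta_0$.

- If $s\le n^{3/4}p^{1/4}$, then $t^2=2\log(p/n)$ and $z^2=2\log(s/n)$. Hence $b=6n=6se^{-z^2/2}$.
- Otherwise $z=\vartheta_0$, and $se^{-z^2/2}=s^2/\sqrt{np}=\sqrt{np\,e^{-t^2/2}}\ge n$.

In both cases,
$$b\le6se^{-z^2/2},\qquad c\vartheta_0\le z\le\vartheta_0.\tag{10}$$

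*Mean under the alternative.* Let $\Psi(x)=\mathbb EF(\sqrt x+Z)-\mathbb EF(Z)$. The variable $(\sqrt x+Z)^2$ has the law of $\chi^2_{1+2N}$ with $N\sim\mathrm{Poisson}(x/2)$. The sequence $k\mapsto\mathbb E(\chi^2_{1+2k}-t^2)_+$ is increasing and convex. Hence $\Psi$ is increasing and convex, and $\Psi(0)=0$.

Put $\vartheta=(1+\varepsilon/3)\vartheta_0$. With probability tending to 1, $\|\theta\|^2\ge s\vartheta^2$; condition on such an $\eta$. By Jensen's inequality on $S_*$, the statistic at $y=\eta$ has mean
$$\Gamma=\sum_{j\in S_*}\Psi(\theta_j^2)\ge s\Psi(\vartheta^2)\ge s\big(\mathbb P(Z>t+1-\vartheta)-2e^{-t^2/2}\big).$$
Eventually $t+1-\vartheta\le(1-\varepsilon/6)z$. By (10) and the standard lower bound on Gaussian tails,
$$\Gamma\ge6se^{-z^2/2}e^{c\Lambda}\ge be^{c\Lambda}.$$

*Variance under the alternative.* Let $Y=\theta_j+Z$. The likelihood ratio of $|Y|$ to $|Z|$ is nondecreasing, so
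$$\mathbb E[F(Y)\mid|Y|>t]\ge\mathbb E[F(Z)\mid|Z|>t]\ge1.$$
The Gaussian Poincaré inequality then gives
$$\operatorname{Var}F(Y)\le4\mathbb E[Y^21\{|Y|>t\}]\le4(1+t^2)\mathbb EF(Y).$$
Summed over $S_*$, the means $\mathbb EF(Y)$ total at most $\Gamma+2se^{-t^2/2}\le2\Gamma$. The other coordinates contribute variance at most $8pe^{-t^2/2}\le b^2$. Since $t^2\le8\Lambda$, the total variance is at most $8(1+8\Lambda)\Gamma+b^2=o(\Gamma^2)$. Chebyshev's inequality shows that the power tends to 1. ∎

## 5. Remarks

Theorem 1 also holds for the sparse discriminant alternative, where $\Sigma^{-1}\Delta$ is $s$-sparse and $R_0\ge r$. In our priors $\Delta$ is an eigenvector of $\Sigma$, so the lower bounds are unchanged. For the upper bound, take $S_*\supset\mathrm{supp}(\Sigma^{-1}\Delta)$ and $w=\Sigma^{-1}\Delta$ in Section 4.2.

Like the optimal sparse tests of [VA], our tests require exhaustive search. For unknown covariance and $\zeta\to\infty$, we determine $\log r_*$, rather than $r_*$, up to a factor $1+o(1)$. For known non-diagonal $\Sigma$, we determine the worst-case boundary only when $\log_+(s/n)=o(\log(p/s))$.
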